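\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{example}[teo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\sfl}{\operatorname{sf}}

\title{Equivariant bifurcation with arbitrary isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58E07, 58E09, 57Q10, 57R80, 53A10}

\begin{document}

\begin{abstract}
We prove that the equivariant bifurcation theorem of Smoller and Wasserman, and its extensions to critical orbits on Banach manifolds and to strongly indefinite functionals, hold for every compact isotropy group. The customary assumption that this group be \emph{nice} is removed by means of Reidemeister torsion. The other customary assumption, that the isotropy be constant along the branch, cannot be removed, even for nice groups. For varying isotropy we give a criterion in terms of Thom spaces, and prove that it is sharp for a class of groups including tori and $\mathrm{SO}(3)$. We apply the results to constant mean curvature hypersurfaces.
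\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Solutions of a geometric variational problem come in orbits of its symmetry group, and often in one-parameter families. One would like to decide, from the second variation at two members of a family, that new orbits of solutions branch off between them. The purpose of this paper is to find out what the second variation detects when no restriction is placed on the symmetries of the solutions.

For a branch of fixed points of a compact Lie group $H$, Smoller and Wasserman \cite{SW} proved that bifurcation occurs if the representations of $H$ on the negative eigenspaces at two nondegenerate points are inequivalent. They require $H$ to be \emph{nice}, meaning that a representation $N$ is determined by the equivariant homotopy type of its one-point compactification $S^N$. This requirement comes from the use of the Conley index, and it already excludes $\Z_5$. Bettiol, Piccione and Siciliano \cite[Thms 4.3 and 4.5]{BPS} extended the theorem to critical orbits on Banach manifolds whose isotropy group is nice and constant, and raised the problem of varying isotropy \cite[Rem 5.10]{BPS}. Izydorek, Janczewska, Starostka and Waterstraat \cite[Thm 3.1]{IJSW} extended it to strongly indefinite functionals, again for nice groups. Criteria that avoid niceness use coarser data, such as indices on fixed subspaces \cite{GPW}. For critical orbits of linear actions, the Conley index and the gradient degree are studied in \cite{Kow,PRS,GS}.

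We now describe our results. Let a Lie group $G$ act on a Banach manifold, let $f_\lambda$, $\lambda\in[a,b]$, be invariant functionals, and let $x_\lambda$ be a path of critical points with compact isotropy groups $H_\lambda$. Let $N_\lambda$ be the representation of $H_\lambda$ on the negative space of the Hessian. Assume that the orbits of $x_a$ and $x_b$ are nondegenerate, and that the problem admits slices in which it is Fredholm (Definition~\ref{def:slice}).
\begin{itemize}
\item \emph{Constant isotropy.} If $H_\lambda=H$ is any compact Lie group and $N_a\not\cong N_b$, then there is bifurcation (Theorem~\ref{thm:constant}). Likewise, a nonzero equivariant spectral flow forces bifurcation for every compact Lie group (Theorem~\ref{thm:sf}).
\item \emph{Varying isotropy.} Write $\Th(H,N)=G_+\wedge_HS^N$ for the Thom space of the bundle $G\times_HN\to G/H$. If $\Th(H_a,N_a)$ and $\Th(H_b,N_b)$ are not $G$-homotopy equivalent, then there is bifurcation (Theorem~\ref{thm:varying}). In particular, a jump of the Morse index always suffices.
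\item \emph{Sharpness.} If $G$ is a torus or $\mathrm{SO}(3)$, or more generally satisfies \eqref{eq:wh}, the converse holds. Data with equivalent Thom spaces are joined, after adding a trivial summand $\R^3$, by a family without bifurcation (Theorem~\ref{thm:converse}).
\end{itemize}
It is natural to hope that the first statement holds for varying isotropy, with $N_a$ and $N_b$ compared up to conjugation in $G$. We deduce from the third statement that this is false. It fails for $G=S^1$ (Example~\ref{ex:circle}), and it fails even when all the isotropy groups are nice (Example~\ref{ex:nice}).

The key observation is that the absence of bifurcation gives more than a homotopy equivalence. After a finite-dimensional reduction, it gives one compact cobordism carrying two Morse functions, each with a single critical point, whose negative representations are $N_a$ and $N_b$. The Reidemeister torsion of this cobordism then identifies $N_a$ with $N_b$, by the argument that Franz, de Rham and Rothenberg used for linear actions on spheres, see \cite{Mil,Rot,LR}. When the branch passes through a point of higher symmetry, the torsion may die in the larger group, and we exploit this with the $s$-cobordism theorem. Whitehead torsion appears in families of isolated critical points, without symmetry, in the work of King \cite{King}. For linear actions in finite dimensions, Theorem~\ref{thm:varying} also follows from the continuation property of the Conley index and the computation in \cite{PRS}. What is new in the second statement is its validity for nonlinear continuous actions.

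One question remains open. For groups violating \eqref{eq:wh} and varying isotropy, we expect the complete invariant to be the equivariant \emph{simple} homotopy type of the Thom space, but we do not prove this.

The paper is organized as follows. Section~\ref{sec:torsion} treats the finite-dimensional problem, and Section~\ref{sec:slices} the slices and the reduction. The bifurcation theorems are proved in Section~\ref{sec:main}. Section~\ref{sec:converse} contains the converse and the counter-examples. Section~\ref{sec:cmc} deals with constant mean curvature (CMC) hypersurfaces. Appendix~\ref{app} constructs the homotopy equivalence needed for Example~\ref{ex:nice}.

\section{Cobordisms and torsion}\label{sec:torsion}

Unless stated otherwise, representations are real, orthogonal and finite-dimensional. We write $D(N)$ and $S(N)$ for the unit disk and sphere of $N$. In a \emph{family} of $C^2$ functions, the values and the first two derivatives depend continuously on $(\lambda,x)$. The \emph{negative representation} of a critical point fixed by the group is the sum of the negative eigenspaces of its Hessian.

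\subsection{A cobordism associated with an isolated critical orbit}
The following construction uses the birth--death model $t^3/3+\eta t$ to cut a cobordism without corners out of a local problem.

\begin{lem}\label{lem:cob}
Let $E$ be a representation of a compact Lie group $H$, and let $\varphi_\lambda$, $\lambda\in[a,b]$, be a family of invariant $C^2$ functions on an open ball $B\subset E$ about $0$. Assume that the critical set of $\varphi_\lambda$ is one orbit $O_\lambda$, on which $\varphi_\lambda=0$, and that all $O_\lambda$ lie in a closed ball $B'\subset B$ about $0$. Then there are $\delta>0$ and proper invariant $C^2$ functions $g_\lambda$ on $S^E\times\R$ such that:
\begin{itemize}
\item[(a)] the critical set of $g_\lambda$ in $W_\lambda=g_\lambda^{-1}[-\delta,0]$ is $O_\lambda\times\{1\}$, and it lies in the interior;
\item[(b)] near this set, $g_\lambda(x,t)=\varphi_\lambda(x)+\delta(t^3/3-t)$;
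\item[(c)] the cobordisms $W_\lambda$ are all equivariantly $C^1$-diffeomorphic.
\end{itemize}
If $\varphi_a$ and $\varphi_b$ are smooth, then so are $g_a$, $g_b$ and the diffeomorphism $W_a\to W_b$.
\end{lem}

\begin{proof}
Choose smooth invariant functions $\rho$ and $\eta\ge-1$ on $S^E$ such that $\operatorname{supp}\rho\subset B$, $\eta=-1$ near $B'$, and $\rho=1$ near $\{\eta\le0\}$. Set
\[g_\lambda(x,t)=\rho(x)\varphi_\lambda(x)+\delta\big(t^3/3+\eta(x)t\big).\]
At a critical point we have $t^2=-\eta(x)$. Hence $\eta(x)\le0$, $|t|\le1$ and $\dd\varphi_\lambda+\delta t\,\dd\eta=0$. The compact set $\{\eta\le0\}\cap\operatorname{supp}\dd\eta$ misses $B'$, so $|\dd\varphi_\lambda|$ has a positive lower bound on it, uniformly in $\lambda$. For small $\delta$ the critical set is therefore $O_\lambda\times\{\pm1\}$, with critical values $\mp2\delta/3$. This gives (a) and (b).

For (c), take a fine partition of the parameter interval and join consecutive functions $\rho\varphi_\lambda$ by segments. If the first and last are smooth, replace the intermediate ones by smooth invariant $C^1$-approximations. By compactness, $0$ and $-\delta$ remain regular values along this polygonal path. Over each segment the cobordisms form a compact bundle. It is trivialized by the flow of an invariant lift of the parameter vector field that is tangent to the boundary.
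\end{proof}

\subsection{Torsion}
Let $C$ be a finite cyclic group and $\chi\colon C\to S^1$ a nontrivial character. For a finite $C$-CW pair $(A,A')$, the complex $\C_\chi\otimes_{\Z[C]}C_*(A,A')$ has a basis given by one cell from each orbit whose stabilizer lies in $\ker\chi$. The basis elements are well defined up to roots of unity. If the complex is acyclic, let $\tau_\chi(A,A')\in\R$ be the logarithm of the modulus of its torsion. This number is unchanged by equivariant subdivision, is additive for triples, and vanishes if $A$ collapses equivariantly to $A'$, see \cite{Mil,Rot}.

By Illman's theorem \cite{Ill}, a compact smooth $C$-manifold with boundary has smooth equivariant triangulations, and any two have isomorphic equivariant subdivisions. So $\tau_\chi(W,\partial_-W)$, when defined, is an invariant of a smooth $C$-cobordism $W$. Suppose that $W$ carries an invariant Morse function, constant and regular on the two ends, with a single critical point, and let $N$ be its negative representation. Then $W$ is a collar on $\partial_-W$ with one handle $D(N)\times D(N')$ attached \cite{Was}. In a compatible triangulation, $W$ collapses to $\partial_-W\cup D(N)$, whence (cf.\ \cite[\S9]{Mil})
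\begin{equation}\label{eq:handle}
\tau_\chi(W,\partial_-W)=\tau_\chi\big(D(N),S(N)\big).
\end{equation}
Both sides are defined if $N$ is a complex representation, because $C$ then acts trivially on the homology.

For a nontrivial character $\psi$ of order $k$, choose $c_\psi\in C$ with $\psi(c_\psi)=e^{2\pi i/k}$. The next computation is classical, cf.\ \cite{Rot,LR}.

\begin{lem}\label{lem:torsion}
If $N=\bigoplus_\psi m_\psi\C_\psi$, then, up to a sign fixed by conventions,
\[\tau_\chi\big(D(N),S(N)\big)=\sum_{\ker\psi\subset\ker\chi}m_\psi\log|\chi(c_\psi)-1|.\]
\end{lem}

\begin{proof}
We add one summand $\C_\psi$ at a time. If $\psi$ is trivial, this shifts degrees by two and changes nothing. Otherwise let $K=\ker\psi$. Divide $D(\C_\psi)$ into its center, one orbit of radii and one orbit of sectors. In the product cell structure on $D(N)\times D(\C_\psi)$, the complex of $(D(N),S(N))$ is a subcomplex. The quotient is the mapping cone, shifted by one, of the endomorphism $1\otimes(c_\psi-1)$ of
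\[\C_\chi\otimes_{\Z[C]}\big(C_*(D(N),S(N))\otimes\Z[C/K]\big).\]
The homology of this last complex is $\C_\chi\otimes_{\Z[C]}\Z[C/K]$, in the even degree $\dim N$. It vanishes unless $K\subset\ker\chi$. In that case it is a line, on which the endomorphism is $\chi(c_\psi)^{\pm1}-1\neq0$. The torsion of the cone of an endomorphism is the alternating product of its determinants on homology, and the formula follows.
\end{proof}

We also need \emph{Franz's independence lemma} \cite[(30.1)]{Coh}. Let $n\geq2$, and let integers $d_j$, $j\in(\Z/n)^\times$, satisfy $d_j=d_{-j}$ and $\sum_jd_j=0$. If $\sum_jd_j\log|\zeta^j-1|=0$ for every $n$th root of unity $\zeta\ne1$, then all $d_j$ vanish. (It is usually stated with $\prod_j(\zeta^j-1)^{d_j}=1$. This product is positive by the symmetry of $d$.)

\begin{teo}\label{thm:finite}
Let $H$ be any compact Lie group, and let $\varphi_\lambda$, $\lambda\in[a,b]$, be a family of invariant $C^2$ functions on a ball about $0$ in a representation $E$. Assume that $0$ is the only critical point of each $\varphi_\lambda$, and that it is nondegenerate for $\lambda=a,b$. Then the negative representations $N_a$ and $N_b$ are equivalent.
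\end{teo}

\begin{proof}
Elements of finite order are dense in $H$, and representations are determined by their characters. So we may assume that $H=C$ is cyclic of order $n$. Normalize $\varphi_\lambda(0)=0$. Prolong the family by the segments joining $\varphi_a$ and $\varphi_b$ to their quadratic parts. On a smaller ball, $0$ remains the only critical point. Thus we may assume that $\varphi_a$ and $\varphi_b$ are quadratic forms.

Apply Lemma~\ref{lem:cob} to the family $\varphi_\lambda(x)+\varphi_\lambda(y)$ on $E\oplus E$. We obtain a smooth $C$-cobordism $W$ with two invariant Morse functions, each with one critical point. Their negative representations are $N_a\otimes\C$ and $N_b\otimes\C$. The homology of $(W,\partial_-W)$ gives $\dim N_a=\dim N_b$, which settles the case $n=1$.

We proceed by induction on $n$. Let $d_\psi$ be the difference of the multiplicities of $\psi$ in $N_a\otimes\C$ and $N_b\otimes\C$. Then $d_\psi=d_{\bar\psi}$ and $\sum d_\psi=0$. For a subgroup $K\ne1$, the critical points of $\varphi_\lambda|_{E^K}$ are critical points of $\varphi_\lambda$. The induction hypothesis for $C/K$ therefore gives $N_a^K\cong N_b^K$, so $d_\psi=0$ unless $\psi$ is faithful. By \eqref{eq:handle} and Lemma~\ref{lem:torsion},
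\[\sum_{\psi\text{ faithful}}d_\psi\log|\chi(c_\psi)-1|=0\qquad\text{for all }\chi\ne1.\]
The map $\psi\mapsto c_\psi$ is a bijection from the faithful characters to the generators of $C$, and $c_{\bar\psi}=c_\psi^{-1}$. By Franz's lemma, all $d_\psi$ vanish.
\end{proof}

\subsection{The local cone}
Let $f$ be an invariant continuous function on a space $U$ with a group action, and let $O$ be a closed invariant set on which $f$ equals a constant $c$. Denote by $\mathcal C(f,O)$ the pointed equivariant homotopy type of the mapping cone of
\[\{f\le c\}\setminus O\hookrightarrow\{f\le c\}.\]
It has the following two properties.
\begin{itemize}
\item[(C1)] It does not change if $U$ is replaced by an invariant open set $U'$ containing the support of an invariant continuous function $U\to[0,1]$ that equals $1$ near $O$. Indeed, $\{f\le c\}$ is then the homotopy pushout of its intersections with $U'$ and $U\setminus O$.
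\item[(C2)] Suppose that $U$ is a product of balls with linear actions, that $f(e,z)$ is strictly convex in $z$ with a continuous minimizer $z(e)$, and that $O$ lies on the graph of $z$. Then $f$ may be replaced by $e\mapsto f(e,z(e))$. Indeed, moving $z$ linearly to $z(e)$ preserves both $\{f\le c\}$ and $\{f\le c\}\setminus O$.
\end{itemize}

\begin{prop}\label{prop:cone}
In the situation of Lemma~\ref{lem:cob}, $\mathcal C(\varphi_\lambda,O_\lambda)$ does not depend on $\lambda$. If $O_\lambda=\{0\}$ is nondegenerate with negative representation $N$, it is the type of $S^N$.
\end{prop}

\begin{proof}
We show that $\mathcal C(\varphi_\lambda,O_\lambda)$ is the type of $W_\lambda/\partial_-W_\lambda$. Drop $\lambda$ from the notation, and put $O'=O\times\{1\}$ and $c=g(O')$. By (C1) and (C2), $\mathcal C(\varphi,O)=\mathcal C(g|_W,O')$.

Choose an invariant $C^1$ vector field $\xi$ on $W$ with $\dd g(\xi)>0$ off $O'$, which near $O'$ is the gradient of $g$ along the fibers of an invariant tubular neighborhood. This is possible because $g$ is invariant and the fibers are transverse to the orbits. The flow of $-\xi$ deformation retracts $\{g\le c\}\setminus O'$ onto $\partial_-W$. It also deformation retracts $W$ onto $\{g\le c\}$, by the second deformation lemma \cite[Ch.~I, Thm~3.2]{Cha}. That lemma is stated for isolated critical points. Its proof applies because a trajectory that stays near $O'$ stays in one fiber, where the critical point is isolated.

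The first assertion now follows from Lemma~\ref{lem:cob}(c). For the second, deform $\varphi$ to its quadratic part and use the handle decomposition.
\end{proof}

\section{Slices and reduction}\label{sec:slices}

Let $X\subset Y$ be Banach spaces, with continuous dense inclusion, and let $\langle\cdot,\cdot\rangle$ be a continuous inner product on $Y$. Let a compact Lie group $H$ act continuously on $X$ and $Y$ by linear isometries preserving this product. Let $B\subset X$ be an open ball about $0$.

\begin{defin}
A \emph{Fredholm family} is a family of invariant functions $F_\lambda\colon B\to\R$ such that $\dd F_\lambda(u)v=\langle\nabla F_\lambda(u),v\rangle$ for $C^1$ maps $\nabla F_\lambda\colon B\to Y$, with the following properties. The maps $F_\lambda(u)$, $\nabla F_\lambda(u)$ and $L_\lambda(u)=\dd\nabla F_\lambda(u)$ are continuous in $(\lambda,u)$, and $L_\lambda(u)\colon X\to Y$ is Fredholm of index zero.
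\end{defin}

Suppose that the Hessian $\langle L_\lambda(0)\cdot,\cdot\rangle$ has finite Morse index. The union of the finite-dimensional invariant subspaces is dense in $X$, so some maximal negative definite subspace is invariant. Any such subspace maps isomorphically to the quotient of $X$ by the Hessian-orthogonal complement of any other. They therefore define one \emph{negative representation}, up to equivalence.

\begin{lem}\label{lem:red}
Let $F_\lambda$ be a Fredholm family, and let $J$ be a compact set of parameters for which $0$ is a critical point of finite Morse index. Then there are an invariant splitting $X=E\oplus Z$ with $\dim E<\infty$, and arbitrarily small balls $B_E$ and $B_Z$, such that for $\lambda$ near $J$:
\begin{itemize}
\item[(a)] for $e\in B_E$, the function $z\mapsto F_\lambda(e+z)$ is strictly convex on $B_Z$ and has a critical point $z_\lambda(e)$, continuous in $(\lambda,e)$;
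\item[(b)] $\varphi_\lambda(e)=F_\lambda(e+z_\lambda(e))$ is a family of invariant $C^2$ functions, whose critical points correspond bijectively to those of $F_\lambda$ in $B_E\times B_Z$;
\item[(c)] for $\lambda\in J$, $z_\lambda(0)=0$, and the Hessians of $\varphi_\lambda$ and $F_\lambda$ at $0$ have isomorphic kernels and equivalent negative representations.
\end{itemize}
\end{lem}

\begin{proof}
For a finite-dimensional invariant subspace $A\subset Y$, put $Z_A=X\cap A^\perp$. The operator $Z_A\to Y/A$ induced by $L_\lambda(u)$ is Fredholm of index zero. It is thus an isomorphism whenever the Hessian is positive definite on $Z_A$.

Let $\mu\in J$, write $L_0=L_\mu(0)$, and let $N$ be an invariant maximal negative subspace. For $A=A_\mu:=L_0N+\ker L_0$, the form $(z,z')=\langle L_0z,z'\rangle$ is positive definite on $Z_A$. Denote its norm by $|\cdot|$. Positivity persists for $(\lambda,u)$ near $(\mu,0)$, by an argument of Krein and Lax \cite{Lax}. Namely, by the isomorphism above,
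\[\langle L_\lambda(u)z,z'\rangle=(z+Rz,z')\]
for a bounded operator $R$ on the Banach space $Z_A$ with $\|R\|<1$, and $R$ is symmetric for $(\cdot,\cdot)$. Iterating $|Rz|^2\le|R^2z||z|$ gives
\[|Rz|\le|R^{2^k}z|^{2^{-k}}|z|^{1-2^{-k}}\qquad\text{for all }k.\]
Letting $k\to\infty$ gives $|Rz|\le\|R\||z|$, and positivity follows.

By compactness, there is a finite sum $A$ of spaces $A_\mu$ such that the Hessian is positive definite on $Z=Z_A$ for all $(\lambda,u)$ near $J\times\{0\}$. Let $E$ be an invariant complement of $Z$. The implicit function theorem, applied to the equation $\nabla F_\lambda(e+z)=0$ in $Y/A$, gives $z_\lambda(e)$ and (a). The formula $\dd\varphi_\lambda(e)=\langle\nabla F_\lambda(e+z_\lambda(e)),\cdot\rangle|_E$ gives (b). Finally, the Hessian of $\varphi_\lambda$ at $0$ is the restriction of that of $F_\lambda$ to the graph of $\dd z_\lambda(0)$. This graph is the Hessian-orthogonal complement of $Z$, which gives (c).
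\end{proof}

Now let a Lie group $G$ act continuously on a Banach manifold $\mathcal M$. Let $f_\lambda$, $\lambda\in[a,b]$, be invariant $C^1$ functionals with invariant critical sets. As is needed for spaces of hypersurfaces \cite[\S5.2]{BPS}, we allow charts that are only continuously compatible, provided that $f_\lambda$ is $C^1$ in each chart and its critical points do not depend on the chart. Let $x_\lambda$ be a continuous path of critical points, with compact isotropy groups $H_\lambda$.

\begin{defin}\label{def:slice}
A \emph{Fredholm slice} at $x_\mu$ is a continuous $H_\mu$-equivariant map $\Psi_\mu\colon B\to\mathcal M$, with $\Psi_\mu(0)=x_\mu$, such that:
\begin{enumerate}
\item $[g,u]\mapsto g\Psi_\mu(u)$ is a homeomorphism of $G\times_{H_\mu}B$ onto an open set, called a \emph{tube};
\item for $\lambda$ near $\mu$, the functions $F_\lambda=f_\lambda\circ\Psi_\mu$ form a Fredholm family, and $F_\mu$ has finite Morse index at $0$;
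\item for $\lambda$ near $\mu$, $u$ is critical for $F_\lambda$ if and only if $\Psi_\mu(u)$ is critical for $f_\lambda$.
\end{enumerate}
Given such a slice, $N_\mu$ denotes the negative representation of $F_\mu$ at $0$, and $x_\mu$ is \emph{nondegenerate} if $L_\mu(0)$ is invertible. Slices $\Psi_\lambda$, $\lambda\in[a,b]$, \emph{vary continuously} if $H_\lambda$, $X$, $Y$ and $B$ do not depend on $\lambda$, $\Psi_\lambda(u)$ is continuous in $(\lambda,u)$, and $f_\lambda\circ\Psi_\lambda$ is a Fredholm family on $[a,b]$.
\end{defin}

These conditions spell out what the proofs in \cite[\S4]{BPS} need from a slice. There an invariant connection serves to construct it, and the whole path is taken in a single slice, whose translates vary continuously. We take the slices as our hypothesis, and verify it in the next example and in Section~\ref{sec:cmc}.

\begin{example}\label{ex:hilbert}
Let $G$ act smoothly, properly and isometrically on a Hilbert manifold, possibly of finite dimension. Let $f_\lambda$ be a family of $C^2$ functionals whose Hessians at $x_\lambda$ are Fredholm, of finite Morse index. By the slice theorem \cite[Ch.~5]{PT}, the normal exponential maps of the orbits give Fredholm slices. If $H_\lambda$ is constant, the normal spaces form an equivariantly trivial bundle over $[a,b]$, so these slices vary continuously. Nondegeneracy means that the kernel of the Hessian is the tangent space to the orbit.
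\end{example}

\section{Equivariant bifurcation}\label{sec:main}

We keep the setup of Section~\ref{sec:slices}, and use the notion of bifurcation of \cite{BPS}.

\begin{defin}
\emph{Equivariant bifurcation} occurs at $\lambda_*$ if there is a sequence $(\lambda_n,y_n)\to(\lambda_*,x_{\lambda_*})$ such that $y_n$ is a critical point of $f_{\lambda_n}$ and $y_n\notin G\cdot x_{\lambda_n}$.
\end{defin}

\subsection{Constant isotropy}
\begin{teo}\label{thm:constant}
Assume that
\begin{itemize}
\item[(a)] the isotropy group of $x_\lambda$ is a fixed compact group $H$, and there are continuously varying Fredholm slices;
\item[(b)] $x_a$ and $x_b$ are nondegenerate;
\item[(c)] the representations $N_a$ and $N_b$ of $H$ are not equivalent.
\end{itemize}
Then equivariant bifurcation occurs at some $\lambda_*\in\left]a,b\right[$.
\end{teo}

\begin{proof}
Apply Lemma~\ref{lem:red} to $F_\lambda=f_\lambda\circ\Psi_\lambda$, with $J=[a,b]$. By Theorem~\ref{thm:finite}, there is no ball in which $0$ is the only critical point of every $\varphi_\lambda$. Hence there are critical points $u_n\ne0$ of $F_{\lambda_n}$ with $(\lambda_n,u_n)\to(\lambda_*,0)$. The implicit function theorem excludes $\lambda_*=a,b$. The points $\Psi_{\lambda_n}(u_n)$ converge to $x_{\lambda_*}$. They are critical by property (3) of slices, and lie outside $G\cdot x_{\lambda_n}$ by property (1).
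\end{proof}

We turn to infinite Morse index. Let $H$ act continuously and orthogonally on a separable real Hilbert space. A path $L_\lambda$ of bounded equivariant selfadjoint Fredholm operators with invertible ends has an \emph{equivariant spectral flow} $\sfl_H(L)\in RO(H)$, see \cite{IJW} and \cite[\S2]{IJSW}. It is additive under direct sums, vanishes on paths of invertible operators, and is invariant under orthogonal equivalence and under homotopies with invertible ends. For finite Morse index it equals $[N_a]-[N_b]$.

\begin{teo}\label{thm:sf}
Let $H$ be any compact Lie group, and let $F_\lambda$, $\lambda\in[a,b]$, be a Fredholm family on a separable Hilbert space $X=Y$, with $\nabla F_\lambda(0)=0$. Put $L_\lambda=L_\lambda(0)$. If $L_a$ and $L_b$ are invertible and $\sfl_H(L)\ne0$, then nonzero critical points accumulate at $(\lambda_*,0)$ for some $\lambda_*\in\left]a,b\right[$.
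\end{teo}

\begin{proof}
The reduction follows \cite{IJSW}. Adding a constant nondegenerate quadratic form in new variables, we may assume that the essential spectrum of $L_\lambda$ contains both signs. By \cite[Thm~4.1]{IJSW}, there are then an equivariant orthogonal involution $Q$ and a path $M_\lambda$ of equivariant isomorphisms such that $M_\lambda^*L_\lambda M_\lambda=Q+K_\lambda$, with $K_\lambda$ compact. Such a congruence preserves $\sfl_H$, since $M_\lambda$ can be deformed to the orthogonal part of $M_a$. So we replace $F_\lambda$ by $F_\lambda\circ M_\lambda$.

Choose a finite-dimensional subspace $E$, invariant under $H$ and $Q$, with $\|K_\lambda|_{E^\perp}\|<1$ for all $\lambda$. The compression of $L_\lambda$ to $E^\perp$ is invertible. Solving for the variable in $E^\perp$ gives a family $\varphi_\lambda$ on $E$ as in Lemma~\ref{lem:red}(b). By completing the square, the path $L_\lambda$ is congruent to the direct sum of this compression and the Hessian of $\varphi_\lambda$ at $0$. Thus $\sfl_H(L)$ is the difference of the negative representations of $\varphi_a$ and $\varphi_b$. We conclude by Theorem~\ref{thm:finite}, as before.
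\end{proof}

\subsection{Varying isotropy}
\begin{teo}\label{thm:varying}
Assume that
\begin{itemize}
\item[(a)] there is a Fredholm slice at each $x_\lambda$;
\item[(b)] $x_a$ and $x_b$ are nondegenerate;
\item[(c)] $\Th(H_a,N_a)$ and $\Th(H_b,N_b)$ are not $G$-homotopy equivalent.
\end{itemize}
Then equivariant bifurcation occurs at some $\lambda_*\in\left]a,b\right[$.
\end{teo}

\begin{proof}
Put $\mathcal C_\lambda=\mathcal C(f_\lambda|_U,G\cdot x_\lambda)$, where $U$ is any tube containing $x_\lambda$. This does not depend on $U$. Indeed, in a tube $G\times_HB$ the orbit is $G\times_H(H\cdot u)$ with $H\cdot u$ compact. Functions of the distance to $H\cdot u$ provide the cut-offs needed in (C1) to pass from either of two tubes to their intersection.

Suppose that there is no bifurcation in $\left]a,b\right[$, and work in the slice at $x_\mu$. For $\lambda$ near $\mu$, the preimage of $G\cdot x_\lambda$ is one orbit $H_\mu\cdot u_\lambda$, and $u_\lambda\to0$ as $\lambda\to\mu$. After shrinking $B$, this orbit is the whole critical set of $F_\lambda$ for $\lambda$ near $\mu$. For interior $\mu$ this is our supposition, and for $\mu=a,b$ it follows from the implicit function theorem. Apply Lemma~\ref{lem:red} with $J=\{\mu\}$, and let $O_\lambda$ be the critical orbit of $\varphi_\lambda$. By (C1) and (C2),
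\[\mathcal C_\lambda=G_+\wedge_{H_\mu}\mathcal C(F_\lambda,H_\mu\cdot u_\lambda)=G_+\wedge_{H_\mu}\mathcal C(\varphi_\lambda,O_\lambda).\]
Subtracting the critical values, we may apply Proposition~\ref{prop:cone}. It shows that $\mathcal C_\lambda$ is constant near $\mu$, and that $\mathcal C_\mu=\Th(H_\mu,N_\mu)$ for $\mu=a,b$. This contradicts (c).
\end{proof}

\begin{cor}\label{cor:varying}
Assumption {\rm(c)} of Theorem~\ref{thm:varying} holds in each of the following cases:
\begin{itemize}
\item[(i)] $H_a$ and $H_b$ are not conjugate in $G$;
\item[(ii)] $\dim N_a\ne\dim N_b$;
\item[(iii)] $G$ is abelian, $H_a=H_b$, and $\dim N_a^K\ne\dim N_b^K$ for some closed $K\subset H_a$.
\end{itemize}
\end{cor}

\begin{proof}
For compact $K\subset G$, the fixed set $\Th(H,N)^K$ is the Thom space of a bundle over $(G/H)^K$, whose fiber at $gH$ is $N^{g^{-1}Kg}$. By the Thom isomorphism, its reduced homology mod $2$ is nonzero exactly when $K$ is conjugate to a subgroup of $H$. The lowest nonzero degree is then the least dimension of a fiber. Take $K=H_a$ and $K=H_b$ in case (i), $K=1$ in case (ii), and the given $K$ in case (iii).
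\end{proof}

\section{Families without bifurcation}\label{sec:converse}

Let $G$ be compact. For a closed subgroup $K$, let $\Gamma_K$ be the quotient by $K$ of its normalizer. We consider the following condition on Whitehead groups:
\begin{equation}\label{eq:wh}
\Wh\big(\pi_0(\Gamma_K)\big)=0\qquad\text{for every closed subgroup }K\subset G.
\end{equation}
It holds for tori, where $\Gamma_K$ is connected. It holds for $\mathrm{SO}(3)$, where $\pi_0(\Gamma_K)$ is trivial, $\Z_2$ or $S_3$.

We use the $s$-cobordism theorem \cite{Ker,Mil} in its relative form. Consider an $h$-cobordism of dimension at least $6$ between compact manifolds with boundary, which is a product along the side. If its fundamental group has trivial Whitehead group, then the product structure extends to the whole cobordism. Standard facts about compact group actions can be found in \cite{Bre,Was}.

\begin{teo}\label{thm:converse}
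Let $G$ be a compact Lie group satisfying \eqref{eq:wh}, and let $N_\pm$ be representations of closed subgroups $H_\pm$. Assume that $\Th(H_-,N_-)$ and $\Th(H_+,N_+)$ are $G$-homotopy equivalent. Then, for each finite $r\ge2$, there are a representation $V$ of $G$, an invariant $C^r$ function $f\colon[-1,1]\times V\to\R$, and a continuous path $x_\lambda\in V$ with $x_0=0$, such that:
\begin{itemize}
\item[(a)] the critical set of $f_\lambda$ is exactly $G\cdot x_\lambda$, for every $\lambda$;
\item[(b)] for $\pm\lambda>0$, $x_\lambda$ is nondegenerate, with isotropy $H_\pm$ and negative representation $N_\pm\oplus\R^3$.
\end{itemize}
\end{teo}

\begin{proof}
We replace $N_\pm$ by $N_\pm\oplus\R^2$, and aim for negative representations $N_\pm\oplus\R$. All fixed sets of $\mathcal T=\Th(H_-,N_-)$ are now simply connected. The plan is to construct two functions that agree at infinity and have one critical orbit each, and then to rescale them.

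\smallskip
\emph{Step 1. The function at infinity.}
Choose a representation $U$ of $G$ containing vectors $v_\pm$ with isotropy $H_\pm$, and a representation $U'$ whose restriction to $H_\pm$ contains $N_\pm\oplus\R$. The maps $\iota_\pm[g,y]=(gv_\pm,gy)$ embed $G\times_{H_\pm}(N_\pm\oplus\R)$ properly in $P=U\oplus U'$. Put $V_0=P\oplus\R$. The closure of $\iota_-(G\times_{H_-}N_-)$ in $S^P=S(V_0)$ is $\mathcal T$. Take the union of a ball about $\infty$ and a thin tube about this submanifold, and round the corners. This is a compact invariant domain $A\subset S(V_0)$, $G$-homotopy equivalent to $\mathcal T$.

Let $V=(V_0\oplus P)^m$ with $m=\dim G+6$, and identify $V_0\oplus P$ with the first summand. Its orthogonal complement contains at least five trivial summands. By $C^1$-approximation and averaging, there is an invariant polynomial $h$ on $S(V)$, with $|h|\le1$ and $0$ as a regular value, such that $\{h\le0\}$ is a regular neighborhood of $A$. For each closed $K\subset G$, the set $\{h<0\}^K\simeq\mathcal T^K$ is simply connected. So is $\{h>0\}^K\simeq S(V^K)\setminus A^K$, since $A^K$ has codimension at least $5$.

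Let $\beta\ge0$ be a smooth function that vanishes near $0$, has $\beta'>0$ wherever $\beta>0$, and satisfies $\beta(s)=s$ for $s\ge1/2$. Put
\[p(x)=\beta(|x|)^2\,h(x/|x|).\]
The only critical value of $p$ is $0$, and $|\dd p|\ge\mathrm{const}\cdot|x|$ for $|x|\ge1/2$. This estimate justifies the use of gradient flows below. The negative and positive level sets of $p$ project radially onto $\{h<0\}$ and $\{h>0\}$, diffeomorphically.

\smallskip
\emph{Step 2. Creating a critical orbit.}
Fix one of the two signs and drop it from the notation. Identify $S(N\oplus\R)$ with $S^N$. Let
\[\alpha\colon G\times_HS(N\oplus\R)\longrightarrow\{p=-1\}\cap V_0\]
be a smooth equivariant map homotopic to the composite of the quotient map onto $\Th(H,N)$, an equivalence $\Th(H,N)\to A$, and radial projection. For $\varepsilon>0$,
\[j[g,y]=\big(\beta(|y|)\,\alpha[g,y/|y|],\ \varepsilon\,\iota[g,y]\big)\in V_0\oplus P\]
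defines an equivariant embedding of $G\times_H(N\oplus\R)$. For $\varepsilon=0$ we have $p\circ j=-|y|^2$ where $|y|\ge1/2$, and $p\circ j\ge-1/4$ elsewhere. Hence, for small $\varepsilon$, there is a thin invariant tubular neighborhood $T=\{[g,y,w]:|y|\le3,\ |w|\le1\}$ in $V$, with $j$ as zero section, on which
\[\big|p+|y|^2\big|<\tfrac1{10}\ \text{ and }\ y\cdot\partial_yp<0\quad\text{if }|y|\ge\tfrac12,\qquad p>-\tfrac12\quad\text{if }|y|\le\tfrac12.\]
Let $q=-2-|y|^2/9+R|w|^2$, with $R$ so large that $q>p+1$ on $\partial T$. Let $\theta$ be a smooth even convex function with $\theta(s)=|s|$ for $|s|\ge1/10$. Define $p_1$ to be the smoothed minimum $\frac12\big(p+q-\theta(p-q)\big)$ on $T$, and $p_1=p$ outside $T$.

On $T$, the differential $\dd p_1$ is a convex combination of $\dd p$ and $\dd q$. So $y\cdot\partial_yp_1<0$ where $|y|\ge1/2$. Where $|y|\le1/2$ and $p_1\le-1$, we have $p_1=q$. Thus the critical set of $p_1$ in $\{p_1\le-1\}$ is the orbit $\{y=w=0\}$, at level $-2$. It is nondegenerate, with isotropy $H$ and negative representation $N\oplus\R$.

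Since $q\ge-3$, we have $\{p_1\le-4\}=\{p\le-4\}$. Use a gradient-like field that is radial along $\{w=0\}$. It shows that $\{p_1\le-1\}$ is $G$-homotopy equivalent to $\{p\le-4\}\simeq\Th(H,N)$ with $G\times_HD(N\oplus\R)$ attached by $\alpha$. This space is $G_+\wedge_HD(N\oplus\R)$, with base point on the boundary of the disk. So $\{p_1\le-1\}$ is $G$-contractible. For large $c$, the set $\{p_1\le c\}=\{p\le c\}$ is star-shaped, hence also $G$-contractible.

Put $W=p_1^{-1}[-1,c]$. We claim that, for every closed $K\subset G$,
\begin{equation}\label{eq:hcob}
H_*(W^K,\partial_-W^K)=0,\qquad\text{and $W^K$, $\partial_\pm W^K$ are simply connected.}
\end{equation}
The homology vanishes by excision. The set $\partial_+W^K\cong\{h>0\}^K$ was treated in Step~1. To obtain $\partial_-W^K$ from the simply connected level $\{p=-4\}^K$, we remove the descending sphere bundles, of codimension at least $5$, and insert the ascending ones, of codimension at least $3$. So it is simply connected by general position. Van Kampen's theorem for $\{p_1\le c\}^K=\{p_1\le-1\}^K\cup W^K$ completes the proof of \eqref{eq:hcob}.

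\smallskip
\emph{Step 3. Cancelling the other critical points.}
Consider the smooth invariant functions $g$ that equal $p_1$ outside a compact subset of $\operatorname{int}W$ and map $\operatorname{int}W$ into $\left]-1,c\right[$. Order the finitely many orbit types of $V$ so that larger isotropy groups come first. Suppose that such a $g$ has no critical point in $W$ of a type preceding $(K)$. We show how to remove those of type $(K)$.

Let $\Sigma=\{x\in V^K:G_x\ne K\}$. The group $\Gamma=\Gamma_K$ acts freely on $V^K\setminus\Sigma$. The set $\Sigma$ lies in finitely many sets $G\cdot V^{K'}$ with $K'\supsetneq K$. Each has dimension at most $\dim G+\dim V^K-m=\dim V^K-6$. So the three sets in \eqref{eq:hcob} remain simply connected when $\Sigma$ is removed.

Let $\xi_1,\dots,\xi_s$ generate the module of equivariant polynomial maps $V\to V$. Their values at $x$ span $V^{G_x}$. Hence the determinant $\rho_0(x)$ of $\sum_i\xi_i(x)\otimes\xi_i(x)$ on $V^K$ is a nonnegative $\Gamma$-invariant polynomial on $V^K$, with zero set $\Sigma$. Radial projection identifies $\partial_+W^K\setminus\Sigma$ with $\{h\rho_0>0\}\subset S(V^K)$. The polynomial $h\rho_0$ has finitely many critical values on the sphere. So, for small $\delta>0$, the manifold $\partial_+W^K\setminus\Sigma$ is the union of the compact $\Gamma$-manifold $B_\delta=\{h\rho_0\ge\delta\}$ and an open collar.

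The gradient flow of $g$ preserves $V^K$ and $\Sigma$, and $g$ has no critical points in $W\cap\Sigma$. The points of $\partial_+W^K$ whose descending trajectories do not reach $\partial_-W$ therefore form a compact set disjoint from $\Sigma$. Choose $\delta$ so that this set lies in $\operatorname{int}B_\delta$. Remove from $W^K$ the trajectories through $\partial_+W^K\setminus B_\delta$. What remains is a compact cobordism $W_\delta$ on which $\Gamma$ acts freely. It has a product side $\partial B_\delta\times[-1,c]$, and contains all critical points of $g|_{W^K}$ in its interior.

The removed part is a product, so $H_*(W_\delta,\partial_-W_\delta)=0$ by \eqref{eq:hcob} and excision. Because of the collar, $W_\delta$ and $\partial_\pm W_\delta$ are deformation retracts of $W^K\setminus\Sigma$ and $\partial_\pm W^K\setminus\Sigma$, hence simply connected. By Whitehead's theorem and Poincar\'e--Lefschetz duality, $W_\delta$ is an $h$-cobordism. Then so is $W_\delta/\Gamma$, whose fundamental group is $\pi_0(\Gamma)$ and whose dimension is at least $\dim V^G\ge6$. By \eqref{eq:wh} and the $s$-cobordism theorem, there is a $\Gamma$-invariant function $\hat g\colon W_\delta\to[-1,c]$ without critical points that equals $g$ near $\partial W_\delta$.

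The difference $\hat g-g$ extends to a compactly supported $G$-invariant function on the stratum $G\cdot(V^K\setminus\Sigma)$. Extend it to $V$ by a cut-off in a thin tubular neighborhood that avoids the preceding strata, and add the result to $g$. The new function is of the kind considered. It is unchanged near the preceding strata, and it has no critical points in $W^K$, because its restriction to $W^K$ has none.

By induction we obtain, for each sign, a smooth invariant function $g_\pm$ on $V$ that equals $p$ outside a compact set. Its only critical orbit is the one made in Step~2.

\smallskip
\emph{Step 4. Rescaling.}
Let $\Theta$ be a radial diffeomorphism of $V$ with $\Theta(x)=|x|^rx$ for large $|x|$, and let $d=2r+2$. Define
\[f_\lambda(x)=|\lambda|^d\,g_\pm\big(\Theta(x/|\lambda|)\big)\quad\text{for }\pm\lambda>0,\qquad f_0(x)=|x|^d\,h(x/|x|).\]
Then $f_\lambda(x)=f_0(x)$ whenever $|x|/|\lambda|$ is large. So $f$ is smooth away from $(0,0)$ and positively homogeneous of degree $d$, hence of class $C^r$. The only critical point of $f_0$ is $0$. If $y_\pm$ is a critical point of $g_\pm$ with isotropy $H_\pm$, then the path $x_\lambda=|\lambda|\Theta^{-1}(y_\pm)$ has the required properties.
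\end{proof}

\begin{example}\label{ex:circle}
Let $G=S^1$ and $H=\Z_n$, with $n=5$ or $n\ge7$. Choose positive integers $q,k$ with $q\not\equiv\pm1$ and $q^k\equiv1$ modulo $n$. Let $N_-$ and $N_+$ be $\C^k$, with $\zeta\in H$ acting by $\zeta$ and by $\zeta^q$ respectively. Raising the coordinates to the power $q$ and normalizing gives an equivariant map $S(N_-)\to S(N_+)$ of degree $q^k$. A modification near a free orbit changes the degree by any multiple of $n$. So there is an equivariant map of degree one, which is an equivariant homotopy equivalence.

Theorem~\ref{thm:converse} now gives a family without bifurcation whose isotropy is $\Z_n$ for all $\lambda\ne0$, and whose negative representations at the two ends are inequivalent. For $n\in\{1,2,3,4,6\}$ there is no such family. Indeed, irreducible representations of $\Z_n$ are then determined by their kernels, so Corollary~\ref{cor:varying}(iii) applies.
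\end{example}

\begin{example}\label{ex:nice}
Let $G=\mathbb T^3\rtimes\Z_3$, where the generator $w$ of $\Z_3$ permutes the coordinates $z_0,z_1,z_2$ of the torus cyclically. Consider the normal subgroup
\[H=\{\pm1\}\times P\subset\mathbb T^3,\qquad P=\{z:z_i^3=1,\ z_0z_1z_2=1\}\cong\Z_3^2.\]
The irreducible representations of $H$ are determined by their kernels, so $H$ is nice. The group $G$ has three components, so it is nice too \cite[Ex~4.2]{BPS}.

Condition \eqref{eq:wh} holds because $\Wh(\Z_3)=0$ and $\pi_0(\Gamma_K)$ is always trivial or $\Z_3$. This is clear if $K\subset\mathbb T^3$. Otherwise $\Gamma_K$ is the subgroup of $\mathbb T^3/(K\cap\mathbb T^3)$ fixed by $w$. Its group of components is dual to the torsion of $\Lambda/(w-1)\Lambda$, for a $\Z_3$-lattice $\Lambda$ of rank at most $3$, and this torsion has order $1$ or $3$.

Let $\sigma$ be the real sign representation of the factor $\{\pm1\}$, and let $M_i=\C$, with $z\in H$ acting by $z_i$. Put
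\[N=\sigma\oplus M_1\oplus2M_2,\qquad N'=\sigma\oplus2M_1\oplus M_2.\]
Conjugation in $G$ permutes the $M_i$ cyclically, so it does not carry $N$ to $N'$. This remains true after adding a representation of $G$ to both. By Proposition~\ref{prop:app}, the Thom spaces become equivalent after such an addition.

Theorem~\ref{thm:converse} thus gives a family without bifurcation, all of whose isotropy groups are nice, and whose negative representations at the two ends are not related by any conjugation. Hence constancy of the isotropy cannot be omitted from \cite[Thm~4.5]{BPS}.
\end{example}

\begin{rem}
Condition \eqref{eq:wh} cannot be omitted from Theorem~\ref{thm:converse}. Take $G=H_\pm=\Z_5$ and $N_\pm$ as in Example~\ref{ex:circle}. The Thom spaces are equivalent, but a family as in that theorem would contradict Theorem~\ref{thm:constant}.
\end{rem}

\section{An application to CMC hypersurfaces}\label{sec:cmc}

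Let $G$ be the isometry group of a complete connected Riemannian manifold of dimension $m+1$. Let $\Omega_\lambda$, $\lambda\in[a,b]$, be compact smooth domains, depending continuously on $\lambda$ in the $C^\infty$ topology, whose boundaries $\Sigma_\lambda$ have constant mean curvature $h_\lambda$. Let $H_\lambda$ be the compact group of isometries preserving $\Omega_\lambda$. It acts on the sum $N_\lambda$ of the negative eigenspaces of the Jacobi operator
\[J_\lambda=-\Delta-|A|^2-\operatorname{Ric}(\nu,\nu).\]
The kernel of $J_\lambda$ contains the space $\mathfrak k_\lambda$ of normal components of Killing fields. We call $\Sigma_\lambda$ \emph{nondegenerate} if the two spaces coincide.

\begin{teo}
Assume that $\Sigma_a$ and $\Sigma_b$ are nondegenerate, and that either
\begin{itemize}
\item[(a)] $H_\lambda$ is constant and $N_a\not\cong N_b$; or
\item[(b)] $\Th(H_a,N_a)$ and $\Th(H_b,N_b)$ are not $G$-homotopy equivalent.
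\end{itemize}
Then there are $\lambda_n\to\lambda_*\in\left]a,b\right[$ and domains $\Omega_n'$, converging smoothly to $\Omega_{\lambda_*}$, such that $\partial\Omega'_n$ has constant mean curvature $h_{\lambda_n}$ and $\Omega'_n$ is not congruent to $\Omega_{\lambda_n}$.
\end{teo}

In (a) the group may be finite, whereas \cite[Thm~5.8]{BPS} uses only its identity component. By Corollary~\ref{cor:varying}, (b) covers every jump of the Morse index. For boundaries of domains, this removes the assumption on the isotropy from \cite[Thm~5.4]{BPS}.

\begin{proof}
Let $\mathcal M$ be the space of compact domains with boundary of Sobolev class $W^{s,2}$, for a large $s$. Its charts are given by normal graphs over smooth boundaries. They are continuously compatible, and $G$ acts continuously. Put $f_\lambda=\mathrm{Area}-mh_\lambda\mathrm{Vol}$.

In the chart at $\Omega_\mu$, the $L^2$-gradient $\mathcal G_\lambda(u)$ of $f_\lambda$ is a positive density times the difference between the mean curvature and $h_\lambda$. It is a smooth map $W^{s,2}\to W^{s-2,2}$, whose derivative at $(\mu,0)$ is $J_\mu$. Let $X$ and $Y$ be the $L^2$-orthogonal complements of $\mathfrak k_\mu$ in these two spaces, and let $\Psi_\mu$ be the restriction of the chart to a small ball in $X$. Property (2) of slices follows from ellipticity.

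For a Killing field $\xi$, let $k_\xi(u)$ be the derivative of the graph function $u$ under the flow of $\xi$. Invariance gives $\langle\mathcal G_\lambda(u),k_\xi(u)\rangle=0$. As $u\to0$, $k_\xi(u)$ tends uniformly to the normal component of $\xi$. So, for small $u$, $\mathcal G_\lambda(u)\in\mathfrak k_\mu$ implies $\mathcal G_\lambda(u)=0$. This is property (3).

For property (1), consider the projection to $\mathfrak k_\mu$ of the graph function of $g\cdot\Omega$, for $\Omega$ near $\Omega_\mu$ and $g$ near $1$. It is $C^1$ in $g$, continuously in $\Omega$. Its differential at $(1,\Omega_\mu)$ induces an isomorphism $\mathfrak g/\mathfrak h_\mu\to\mathfrak k_\mu$. By the implicit function theorem, $\Omega$ is moved into the slice by an element near $1$, which is unique modulo $H_\mu$ and depends continuously on $\Omega$. Since $G$ acts properly on the ambient manifold, an isometry carrying one point of a small slice to another is near $H_\mu$. By the uniqueness just proved, it lies in $H_\mu$. This gives (1), and case (b) follows from Theorem~\ref{thm:varying}.

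In case (a), compose nearest point projections between nearby $\Sigma_\lambda$, and weight by the square roots of their Jacobians. This identifies the function spaces on all $\Sigma_\lambda$, equivariantly, $L^2$-isometrically and continuously in $\lambda$. The spaces $\mathfrak k_\lambda$ have constant dimension, so they vary continuously. They are therefore carried to $\mathfrak k_a$ by a continuous path of equivariant $L^2$-isometries that differ from the identity by smoothing operators of finite rank. Thus the slices vary continuously, and Theorem~\ref{thm:constant} applies. In both cases, elliptic regularity gives smooth convergence.
\end{proof}

\appendix
\section{An equivalence of Thom spaces}\label{app}

We use the notation of Example~\ref{ex:nice}, and three standard facts about a finite group $H$, see \cite{tD}. Stable $H$-self-maps of $S^0$ form the Burnside ring of $H$. The degree of a finite $H$-set at a subgroup $K$ is its number of $K$-fixed points. Every integer-valued function on conjugacy classes of subgroups that is divisible by $|H|$ is the degree function of an element of this ring.

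\begin{prop}\label{prop:app}
There is a complex representation $R$ of $G$ such that $\Th(H,N\oplus R)$ and $\Th(H,N'\oplus R)$ are $G$-homotopy equivalent.
\end{prop}

\begin{proof}
The subgroups of $H$ are $Q$ and $\hat Q=\{\pm1\}\times Q$, with $Q\subset P$. Here $Q$ is either one of the three subgroups normal in $G$ (namely $1$, the diagonal and $P$), or one of the groups $\ell_i=\ker M_i$, $i\in\Z_3$. Choose $w$ so that $w^{-j}\ell_0w^j=\ell_j$.

Let $N'_k$ be the fiber of $G\times_HN'$ over $w^kH$, regarded as a representation of $H$. The group $\hat Q$ fixes no nonzero vector of $N$ or $N_k'$. So a stable $H$-map $S^N\to S^{N'_k}$ has a degree $d(Q)$ on the $\hat Q$-fixed sets. The functions $d$ so obtained form a module $D_k$ over the Burnside ring. Call $Q$ \emph{$k$-good} if $\dim N^Q=\dim(N'_k)^Q$. The normal subgroups are always good, and $\ell_j$ is $k$-good exactly when $j+k\equiv-j\pmod 3$.

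\smallskip
\emph{Claim: $D_k$ contains every function that is constant modulo $9$ and divisible by $64$ at the subgroups that are not $k$-good.}

Let $K\supset\ell_i$ have prime index $p$ in $H$. Thus either $K=P$ and $p=2$, or $K=\hat\ell_i$ and $p=3$. The element $\epsilon=p-[H/K]$ restricts to zero on $\ell_i$. The circle $S(M_i)$ has two orbits of cells, both of type $H/\ell_i$. Hence $\epsilon^2$ annihilates the stable map $S(M_i)_+\to S^0$, and extends to a stable map $S^{M_i}\to S^0$. Its degree at $\hat Q\not\subset K$ is $p^2$.

Use these maps with $p=2$ on the three summands $M_i$ of $N$, the identity on $\sigma$, and then the inclusion $S^\sigma\subset S^{N'_k}$. This shows that the constant function $64$ lies in $D_k$.

If $Q\ne1$ is good, then $N^Q\cong(N'_k)^Q$ as representations of $H$. Use the identity on this summand, the maps with $p=3$ on the other summands of $N$, and the inclusion into $S^{N_k'}$. The resulting $d(Q)$ is a power of $3$. For $Q=1$, the transfer from $\{\pm1\}$ to $H$ of an isomorphism $N\cong N'_k$ of $\{\pm1\}$-representations has $d(Q)=9$.

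Let $e_Q$ be the indicator function of $Q$. Then $9e_Q$ comes from the Burnside ring of the quotient $P$ of $H$. Multiplying by it, we find $576e_Q\in D_k$ for all $Q$, and $3^se_Q\in D_k$ for good $Q$ and some $s$. Hence $9e_Q\in D_k$ for good $Q$. Since $64\equiv1\pmod9$, the claim follows.

\smallskip
Consider the matrix, with rows and columns indexed by $\Z_3$,
\[U=\begin{pmatrix}1&0&0\\0&1216&9\\0&164295&1216\end{pmatrix}.\]
It has determinant $1$ and is the identity modulo $9$. Its entries $U_{jl}$ are odd for $l\equiv-j$, and divisible by $64$ otherwise. By the claim, there are stable $H$-maps $\alpha_k\colon S^N\to S^{N'_k}$ with degrees
\[d_k(\ell_j)=U_{j,j+k},\qquad d_k(Q)=\delta_{k0}\quad\text{for normal }Q.\]
For a sufficiently large complex representation $R$ of $G$, containing a trivial summand, $\alpha_0+\alpha_1+\alpha_2$ is represented by an $H$-map $S^{N\oplus R}\to\Th(H,N'\oplus R)$. It extends to a $G$-map
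\[\Phi\colon\Th(H,N\oplus R)\longrightarrow\Th(H,N'\oplus R).\]
All fixed sets are simply connected. By the equivariant Whitehead theorem, it suffices to show that each $\Phi^K$ is a homology isomorphism. If $K\not\subset H$, both fixed sets are points. If $K\subset H$, each is a wedge of three Thom spaces over the torus $\mathbb T^3/H$.

The map induced by $\Phi^K$ in cohomology is linear over $H^*(\mathbb T^3/H)$. Modulo classes of positive degree in this ring, it acts on the Thom classes by a $3\times3$ matrix. The $(j,l)$ entry is the degree of $\alpha_{l-j}$ on the fixed sets of $w^{-j}Kw^j$, and is $0$ if their dimensions differ. The map is an isomorphism if this matrix is invertible.

For $K=\hat Q$ the bundles are complex. The matrix is the identity, or $U$ with its indices shifted. So $\Phi^K$ is an integral homology isomorphism.

For $K=Q$ we first use coefficients in $\Z_2$. A $\{\pm1\}$-map between spheres of equivalent representations has the same degree modulo $2$ as its restriction to the fixed sets. So the entries at good positions are congruent to those for $\hat Q$, and the matrix is a permutation matrix. Thus $\Phi^Q$ is an isomorphism modulo $2$. Finally, $-1\in H$ reverses the orientation of every fiber, because of the summand $\sigma$. The bundles over the torus are therefore nonorientable, and the reduced integral homology groups of their Thom spaces are finite $2$-groups. Hence $\Phi^Q$ is an integral homology isomorphism as well.
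\end{proof}

\end{document}
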